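\documentclass[11pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{eg}[definition]{Example}
\newtheorem{rmk}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\St}{St}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CC}{\mathfrak C}
\newcommand{\XX}{\mathfrak X}

\title{A single periodicity condition for constant spinal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petschick gave two sufficient conditions for a constant spinal group to be
periodic, each in terms of a dynamical system on the subsets of the rooted
group. We obtain both from one short argument, which looks only at the first
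two layers of the tree and needs no contraction estimate for the length of
sections. Alphabets and rooted groups may be infinite. The resulting condition
also applies to groups that satisfy neither of the original ones.
\end{abstract}

\maketitle

\section{Introduction}

Spinal groups~\cite{BS01} act on rooted trees and have two kinds of generators:
a rooted group $A$, which permutes the subtrees below the root, and a directed
group $B$, which acts along a ray. They are modelled on the infinite periodic
groups of Grigorchuk~\cite{Gri80} and of Gupta and Sidki~\cite{GS83}, and one
would like to read off from $A$ and $B$ whether such a group is periodic. We
consider this problem for constant spinal groups, or CS groups, in which every
directed element has the shape
\[
  b=(b,a_1,a_2,\dots),\qquad a_i\in A.
\]

For abelian rooted groups, periodicity criteria go back to
Vovkivsky~\cite{Vov00} and Bartholdi~\cite{Bar00}. For regular rooted groups,
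Gupta and Sidki~\cite{GS84} found a sufficient condition of a different kind.
Petschick~\cite{Pet} extended the first line of work by means of dynamical
systems $\Lambda_b$, and the second by means of dynamical systems $\Sigma_S$.
His main results are the following two theorems. All terms are defined in
Section~\ref{sec:prelim}; concerning $\Sigma_S$, see also
Remark~\ref{rmk:reading}.

\begin{theorem}[Petschick]\label{thm:A}
Let $G=\la A\cup B\ra$ be a CS group. Suppose that $A$ is periodic and that
\begin{equation}\label{eq:fin}
  \text{$A$ has finite exponent}\quad\text{or}\quad\text{$B$ has finite support.}
  \tag{F}
\end{equation}
If $G$ is stable and strongly orbitwise-abelian, and every $\Lambda_b$ with
$b\in B$ is eventually trivial, then $G$ is periodic.
\end{theorem}

\begin{theorem}[Petschick]\label{thm:B}
Let $G=\la A\cup B\ra$ be a CS group. Suppose that $A$ is periodic and that
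\eqref{eq:fin} holds. If $\Sigma_S$ is eventually trivial for some generating
set $S$ of $B$, then $G$ is periodic.
\end{theorem}

In~\cite{Pet} the first theorem carries the further assumption that $B$ is
abelian and periodic, which we shall not need.

Both systems are built from products of sections along cycles of rooted
elements. We pass to the largest abelian quotient in which the relevant
products agree. They then define a single homomorphism on $B$, whose values are
cosets in $A$, and these cosets form a dynamical system $\Delta_b$. In the
setting of Theorem~\ref{thm:A} the cosets are points and $\Delta_b=\Lambda_b$,
while $\Delta_b$ is always contained in $\Sigma_S$. Thus both theorems follow
at once from the next one.

\begin{theorem}\label{thm:C}
Let $G=\la A\cup B\ra$ be a CS group that induces a periodic group on the
second layer of the tree. If every $\Delta_b$ with $b\in B$ is eventually
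trivial, then $G$ is periodic.
\end{theorem}

The hypothesis on the second layer replaces \eqref{eq:fin}, and it is plainly
necessary for periodicity. The proof of Theorem~\ref{thm:C} takes less than a
page and uses nothing but the product rule for sections.

Several ingredients are due to others. Descent on the number of directed
factors goes back to~\cite{Gri80,GS83}. Computing orders through stabilised
sections is a standard method; see~\cite[Lemma~2]{BBSZ13}, where these sections
form the orbit-signalizer. The closest earlier work is~\cite{Pet} itself. From
there we take the observation that, if no directed factor is lost in a
stabilised section, then its rooted factors lie along cycles through the
distinguished letter \cite[Lemma~3.1]{Pet}, as well as the idea of sorting
these factors modulo commutators. We prove what we use.
Subsection~\ref{sub:discussion} describes which parts of the earlier proof
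disappear. Numbered references to~\cite{Pet} are to the arXiv version of
December 2021.

\section{Preliminaries and CS groups}\label{sec:prelim}

\subsection{Automorphisms of rooted trees}

Fix a set $X$, finite or infinite, with a distinguished letter $0$. The finite
words over $X$ form a rooted tree $X^*$, on which automorphisms act from the
right. We write $\St(k)$ for the pointwise stabiliser of the layer $X^k$. An
automorphism $g$ is determined by the permutation $g|^\epsilon$ that it induces
on $X$ and by its \emph{sections} $g|_x$, through $(xv).g=(x.g)(v.g|_x)$ for
$x\in X$ and $v\in X^*$. The product rule reads
\[
  (gh)|_x=g|_x\,h|_{x.g}.
\]
An automorphism is \emph{rooted} if all $g|_x$ are trivial, and we identify it
with $g|^\epsilon\in\Sym(X)$.

If the orbit of $x\in X$ under $g$ has finite length $\ell$, the
\emph{stabilised section} of $g$ at $x$ is
\begin{equation}\label{eq:cycle}
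  g\|_x=g^\ell|_x=g|_x\,g|_{x.g}\cdots g|_{x.g^{\ell-1}}.
\end{equation}
Whenever $g^m\in\St(1)$, we have $\ell\mid m$ and $g^m|_x=(g\|_x)^{m/\ell}$.

\subsection{Constant spinal groups}

\begin{definition}
Let $A\le\Sym(X)$ be a transitive group of rooted automorphisms. Let
$B\le\St(1)$ be a group such that $b|_0=b$ for all $b\in B$, and such that the
sections $b|_y$ with $b\in B$ and $y\ne0$ generate $A$. Then
$G=\la A\cup B\ra$ is a \emph{CS group}. The group $B$ has \emph{finite
support} if each $b\in B$ has only finitely many non-trivial sections $b|_y$,
$y\in X$.
\end{definition}

For $y\neq0$, the map $b\mapsto b|_y$ is a homomorphism $B\to A$. An element of
$B\cap\St(2)$ has trivial sections at all $y\ne0$ and is its own section at
$0$, so it is trivial. Hence both $A$ and $B$ act faithfully on $X^2$.

An \emph{expression} is a finite product in which each factor is marked either
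as a \emph{rooted factor}, taken from $A$, or as a \emph{directed factor},
taken from $B$. No reduction is required. If $g$ is given by an expression,
then $g|^\epsilon$ is the product of the rooted factors.

\begin{lemma}\label{lem:section}
Let $g$ be given by an expression with directed factors $b_1,\dots,b_n$, listed
in any order, and let $t_i\in A$ be the product of the rooted factors to the
left of $b_i$. Let $O$ be the orbit of $x\in X$ under $g$, and assume that it
is finite. Then $g\|_x$ is the product, in some order, of the elements
\begin{equation}\label{eq:factors}
  b_i|_y\qquad(1\le i\le n,\ \ y\in O.t_i),
\end{equation}
with one factor for each pair $(i,y)$.
\end{lemma}

\begin{proof}
By the product rule, $g|_z$ is a product of the $n$ elements $b_i|_{z.t_i}$. In
\eqref{eq:cycle}, each $z\in O$ occurs once.
\end{proof}

We regard this product as an expression for $g\|_x$. Its directed factors are
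the $b_i|_0=b_i$ for which $0\in O.t_i$, and the remaining factors are rooted.

\subsection{The dynamical systems}

Let $G$ be a CS group with $A$ periodic. A map $\Phi$ from $A$ to its power set
is extended to subsets of $A$ by taking unions. It is \emph{eventually trivial}
if for each $a\in A$ we have $\Phi^k(a)\subseteq\{1\}$ for all large $k$.

We first recall the notions of~\cite{Pet}. For $c\in A$ and $b\in B$, let
$\ell$ be the length of the orbit of $0$ under $c$, and put
\[
  \dot O(c)=\{0.c,\dots,0.c^{\ell-1}\},\qquad
  \lambda_b(c)=b|_{0.c}\cdots b|_{0.c^{\ell-1}}\in A.
\]
For $a\in A$ and $x\in X$ put
\begin{gather*}
  \CC(a,x)=\{eae^{-1}\mid e\in A,\ 0.e=x\},\qquad
  \XX(a,x)=\bigcup_{c\in\CC(a,x)}\dot O(c),\\
  H(a,x)=\la\, b|_y\mid b\in B,\ y\in\XX(a,x)\,\ra\le A.
\end{gather*}
In the last line, $B$ may be replaced by any of its generating sets.

\begin{definition}\label{def:old}
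The group $G$ is \emph{strongly orbitwise-abelian} if all $H(a,x)$ are abelian,
and \emph{stable} if every $\lambda_b$ is constant on every $\CC(a,x)$. Fix
elements $e_x\in A$ with $0.e_x=x$. For $b\in B$ and a generating set $S$ of
$B$, define
\begin{gather*}
  \Lambda_b(a)=\{\lambda_b(e_xae_x^{-1})\mid x\in X\},\qquad
  \Sigma_S(a)=\bigcup_{x\in X}\sigma_S(a,x),\\
  \text{where}\quad
  \sigma_S(a,x)=\la\,\lambda_s(c)\mid s\in S,\ c\in\CC(a,x)\,\ra\cdot H(a,x)'.
\end{gather*}
\end{definition}

\begin{rmk}\label{rmk:reading}
In \cite[Definition~2.10]{Pet}, the product generating $\sigma_S(a,x)$ is
printed with one factor for each element of $\la c\ra$ that moves $0$. The
proof given there uses one factor for each point of $\dot O(c)$, as we do. The
two agree if $c^\ell=1$, for instance if $A$ is regular. In general our reading
is forced: with repeated factors Theorem~\ref{thm:B} would be false, by
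Example~\ref{eg:reading}.
\end{rmk}

Now fix $a$ and $x$, and write $H=H(a,x)$. For each $c\in\CC(a,x)$,
\begin{equation}\label{eq:hom}
  b\mapsto\lambda_b(c)H'\quad\text{is a homomorphism }B\to H/H',
\end{equation}
since it is a product of the homomorphisms $b\mapsto b|_yH'$ into an abelian
group. We force these homomorphisms to coincide.

\begin{definition}\label{def:delta}
Let $D(a,x)$ be the subgroup of $H$ generated by $H'$ and the elements
$\lambda_b(c)^{-1}\lambda_b(\tilde c)$ with $b\in B$ and
$c,\tilde c\in\CC(a,x)$. Then $H/D(a,x)$ is abelian, and
\[
  \tau_{a,x}\colon B\to H/D(a,x),\qquad b\mapsto\lambda_b(c)D(a,x),
\]
is a homomorphism that does not depend on $c\in\CC(a,x)$. Viewing cosets as
subsets of $A$, we set
\[
  \Delta_b(a)=\bigcup_{x\in X}\tau_{a,x}(b).
\]
\end{definition}

\section{Proofs and discussion of the theorems}

\subsection{Proof of Theorem~\ref{thm:C}}

The groups $A$ and $B$ are periodic, since they act faithfully on $X^2$.
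Suppose that $G$ is not. Among all expressions for elements of infinite order,
choose one with the fewest directed factors. Let these factors be
$b_1,\dots,b_n$, and put $b=b_1\cdots b_n$. Call an element \emph{critical} if
it has infinite order and has an expression whose directed factors are
$b_1,\dots,b_n$ in some order. We claim:
\begin{quote}
\emph{If $g$ is critical and $a=g|^\epsilon$, then $a\ne1$, and there is a
critical element $h$ with $h|^\epsilon\in\Delta_b(a)$.}
\end{quote}
By iteration, every $\Delta_b^k(a)$ then contains a non-trivial element,
contrary to the hypothesis. To prove the claim, let $t_1,\dots,t_n$ be as in
Lemma~\ref{lem:section}.

Choose $m\ge1$ with $g^m\in\St(2)$. If the orbit of $x$ under $a$ avoids the
$n$ letters $0.t_i^{-1}$, then $g\|_x\in A$ by \eqref{eq:factors}. Its power
$g^m|_x$ is then rooted and lies in $\St(1)$, so it is trivial. Thus $g^m$ has
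only finitely many non-trivial sections $g^m|_x$, and one of them must have
infinite order. For this $x$, the element $h=g\|_x$ has infinite order.

Let $O$ be the orbit of $x$ under $a$. By the minimality of $n$, none of the
$b_i$ is missing from the expression \eqref{eq:factors} for $h$. Therefore $h$
is critical, and $0\in O.t_i$ for all $i$. If $a$ were trivial, we would have
$O.t_i=\{0\}$ for all $i$, and $h$ would lie in the periodic group $B$. So
$a\ne1$.

Finally, choose $j_i$ with $x.a^{j_i}t_i=0$. The element $(a^{j_i}t_i)^{-1}$
sends $0$ to $x$, so $c_i=t_i^{-1}at_i$ belongs to $\CC(a,x)$. Moreover,
$O.t_i$ is the orbit of $0$ under $c_i$. Hence the rooted factors of $h$ are
the $b_i|_y$ with $y\in\dot O(c_i)$. They lie in $H(a,x)$ and commute modulo
$D(a,x)$, whence
\[
  h|^\epsilon\,D(a,x)=\prod_{i=1}^n\lambda_{b_i}(c_i)D(a,x)
  =\prod_{i=1}^n\tau_{a,x}(b_i)=\tau_{a,x}(b).
\]
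Thus $h|^\epsilon\in\Delta_b(a)$. \qed

\subsection{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sub:AB}

Since $A$ is periodic, every $g\in G$ has a positive power $f\in\St(1)$. The
permutations $(f|_x)|^\epsilon$ lie in $A$. If $B$ has finite support, almost
all of them are trivial by Lemma~\ref{lem:section}. In both cases of
\eqref{eq:fin} their orders are therefore bounded, and a positive power of $f$
lies in $\St(2)$. By Theorem~\ref{thm:C}, it remains to see that every
$\Delta_b$ is eventually trivial.

In Theorem~\ref{thm:A}, the assumption that $G$ is stable and strongly
orbitwise-abelian says precisely that all $D(a,x)$ are trivial. Hence
$\Delta_b=\Lambda_b$.

In Theorem~\ref{thm:B}, the group $\sigma_S(a,x)$ contains $H(a,x)'$ and
$\lambda_s(c)$ for all $s\in S$ and $c\in\CC(a,x)$. By \eqref{eq:hom} it
contains $\lambda_b(c)$ for all $b\in B$, and so it contains $D(a,x)$ and
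$\tau_{a,x}(b)$. Hence $\Delta_b(a)\subseteq\Sigma_S(a)$ for all $a$, and the
same inclusion holds for the iterates. \qed

\subsection{Discussion of the proof}\label{sub:discussion}

The proofs in~\cite{Pet} rest on six lemmas and a proposition, followed by a
separate argument for each theorem. Three changes remove most of this.

First, the earlier proof follows an element down the tree until it stabilises
the first layer, and then applies the inequality that bounds the syllable
length of a section by about half the original length
\cite[Lemma~2.4(1)]{Pet}. We count factors in unreduced expressions and need no
such inequality. A critical element of $\St(1)$ would have a section of
infinite order in $B$, and this ends the descent.

Second, the earlier induction passes to a layer whose depth depends on the
element. It therefore needs a calculus of iterated stabilised sections, an
exceptional set, and a bound on the orders of sections across that whole layer
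\cite[Lemmas~2.3, 2.5, 2.6 and Proposition~2.7]{Pet}. We follow one element of
infinite order, one step at a time, so that only the action on $X^2$ has to be
controlled. In particular we avoid the appeal in \cite[Lemma~2.5]{Pet} to the
periodicity of unrestricted wreath products, which fails for rooted groups of
infinite exponent.

Third, the two computations of the action of a stabilised section on $X$ become
the single identity $h|^\epsilon D(a,x)=\tau_{a,x}(b)$.

\section{Examples}

Nothing in this section is needed for the proofs above.

\subsection{A group covered by Theorem~\ref{thm:C} alone}

\begin{eg}
Let the quaternion group $A=\{\pm1,\pm i,\pm j,\pm k\}$ act regularly on
itself, with the identity as distinguished letter. Let $B=\la b_1,b_2\ra$,
where the non-trivial rooted sections of the generators are
\[
  b_1|_i=j,\quad b_1|_j=k,\qquad
  b_2|_j=i,\quad b_2|_{-j}=j,\quad b_2|_k=i.
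\]
Write $Z=\{\pm1\}$. Each $\CC(a,x)$ consists of a single element of
$\{\pm a\}$, so $D(a,x)=H(a,x)'\le Z$. For $b\in b_1^pb_2^qB'$ we find
\[
  \Delta_b(\pm i)\subseteq j^pZ,\quad
  \Delta_b(\pm j)\subseteq k^{p+q}Z,\quad
  \Delta_b(\pm k)\subseteq i^qZ,\quad
  \Delta_b(Z)=\{1\}.
\]
As in the first Grigorchuk group, the point is that one of $p$, $p+q$ and $q$
is even. Hence $\Delta_b^4(A)=\{1\}$, and $G$ is periodic by
Theorem~\ref{thm:C}.

Theorem~\ref{thm:A} does not apply, since $H(j,x)$ contains $i$ and $k$. Nor
does Theorem~\ref{thm:B}. Indeed $\lambda_{b_1}(i)=j$, $\lambda_{b_1}(j)=k$ and
$\lambda_{b_2}(k)=i$, so Subsection~\ref{sub:AB} gives $i\in\Sigma_S^3(i)$ for
every generating set $S$.
\end{eg}

\subsection{Repeated factors in the definition of $\Sigma_S$}

Let $\widetilde\Sigma_S$ be defined like $\Sigma_S$, but with $\lambda_s(c)$
replaced by the product of the $s|_{0.d}$ over all $d\in\la c\ra$ that move
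$0$. The following group justifies Remark~\ref{rmk:reading}.

\begin{eg}\label{eg:reading}
Let $K=\{1,u,v,w\}$ be the Klein four group. Let $A=C_2\wr K$, with base group
$N$, act on the eight letters $k^\pm$, $k\in K$, and take $0=1^+$. Let
$z\in N$ be the transposition of $v^+$ and $v^-$, and put $a=zu$. Then $a$ has
order four and interchanges $0$ and $u^+$. Let $B=\la b\ra$, where the
non-trivial rooted sections of $b$ are
\[
  b|_{u^+}=a,\qquad b|_{u^-}=a^{-1},\qquad b|_{v^+}=z,\qquad b|_{w^+}=v.
\]
They generate $A$, so we obtain a CS group. The element $g=ba$ moves $0$ in an
orbit of length two, and $g\|_0=g$. If $g$ had finite order $m$, then $m$ would
be even and $g^{m/2}=g^m|_0=1$. So $g$ has infinite order.

Nevertheless $\widetilde\Sigma=\widetilde\Sigma_{\{b\}}$ is eventually trivial.
The cosets of $N$ are invariant under conjugation, and for $c\in Nk$ the orbit
of $0$ lies in $\{1^\pm,k^\pm\}$. Consequently all groups $H$ are cyclic, and
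\[
  \widetilde\Sigma(Nw)\subseteq\la v\ra,\quad
  \widetilde\Sigma(Nv)\subseteq\la z\ra\le N,\quad
  \widetilde\Sigma(Nu)\subseteq\la a\ra,\quad
  \widetilde\Sigma(N)=\{1\}.
\]
If $c$ is conjugate to $a^{\pm1}$, then $c$ and $c^3$ each contribute a factor
$a^{\pm1}$ to the product, while $c^2$ contributes at most a trivial factor.
Thus $\widetilde\Sigma(\la a\ra)\subseteq\la a^2\ra\le N$, and
$\widetilde\Sigma^3(A)=\{1\}$.
\end{eg}

\end{document}
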